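# Strategyproof weak stability under distributional constraints: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly stable matchings exist under every hereditary distributional constraint. They can be selected by a strategyproof mechanism when the constraint is M♮-convex, but not in general. We determine the exact boundary for markets that may also contain projects with ordinary capacities. A constraint admits a strategyproof and weakly stable mechanism in all such markets if and only if one can choose, below every demand vector, a *largest* feasible vector in a substitutable way. It follows that deferred acceptance succeeds whenever any mechanism does. The condition is strictly weaker than M♮-convexity: it holds for a common budget with unequal costs and for any two overlapping regional caps. For pairwise conflicts it holds exactly for trivially perfect graphs. We also show that cutoff stability is compatible with strategyproofness only when the constraint consists of individual capacities.

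## 1 Introduction

Many centralized matching markets restrict how participants may be distributed across institutions. Hospitals share regional caps, and internship projects share the budgets of their supervisors. Such constraints are usually *hereditary*, meaning that lowering the number of applicants at any project preserves feasibility.

Kamada and Kojima (2017) proved that every hereditary constraint admits a *weakly stable* matching. Aziz, Baychkov and Biró (2024) obtained the stronger property of *cutoff stability*. These results take the applicants' preferences as given, whereas a clearing house has to elicit them. Under individual capacities, deferred acceptance (Gale and Shapley, 1962) makes truthful reporting a dominant strategy (Dubins and Freedman, 1981; Roth, 1982). This extends to M♮-convex constraints (Kojima, Tamura and Yokoo, 2018), but Cho et al. (2022) found a hereditary constraint under which every weakly stable mechanism can be manipulated. Aziz, Baychkov and Biró close their paper by asking under which conditions the two requirements can be met together. We answer this question for both of the stability concepts above.

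### 1.1 Contributions

We call a constraint *implementable* if a strategyproof and weakly stable mechanism exists in every market consisting of the constrained projects and any number of projects with ordinary capacities. Our main result (Theorem 1) is that a constraint is implementable if and only if it has a *rationing rule*. Such a rule cuts every demand vector down to a feasible vector of maximum size, and never restores a seat when demand grows. The condition mentions no applicants, preferences or priorities, and checking it is a finite problem.

Sufficiency follows from the standard analysis of deferred acceptance, and the work lies in necessity. Weak stability leaves the designer free to decide which project gives up a seat. That decision may depend on the priorities and on all reports, including those of applicants whom it does not affect. We assume no anonymity, consistency or non-bossiness. We nevertheless extract a single rationing rule from an arbitrary strategyproof and weakly stable mechanism.

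We then apply the theorem to budgets, overlapping regions, pairwise conflicts and the summer internship problem. We also show by example that it fails if ordinary projects are excluded from the market. Finally, we prove that strategyproofness and cutoff stability are compatible only under individual capacities (Theorem 4).

### 1.2 Related Work

The closest results are the two sides of the gap that we close. Kojima, Tamura and Yokoo (2018) gave a strategyproof and fair mechanism for M♮-convex constraints, and Kimura et al. (2023) showed that it is weakly non-wasteful. Cho et al. (2022, 2024) gave counterexamples for particular constraints. Cho et al. (2024) and Wakasugi et al. (2026) study relaxations of fairness under general hereditary constraints.

Kamada and Kojima (2018) proved that a hierarchy of regions is necessary and sufficient for strategyproofness together with a stronger stability concept, which is defined through given regional preferences. Substitutable rules on vectors of head counts appear in that paper and in Kamada and Kojima (2015). Under weak stability no regional preferences are given, and hierarchies turn out not to be necessary.

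Substitutability and size monotonicity are classical conditions (Alkan and Gale, 2003; Fleiner, 2003), and Hatfield and Milgrom (2005) showed that they make deferred acceptance strategyproof. Converse results, such as those of Hatfield and Milgrom and of Hatfield, Kominers and Westkamp (2021), start from a given choice function. Ehlers and Yenmez (2026) find the exact incentive boundary of a greedy mechanism under constraints at individual schools. As in this literature, we allow other institutions to be present in the market. In our setting, however, neither a choice function nor a mechanism is given. Imamura and Kawase (2025) study the analogous question for Pareto efficiency in place of stability.

## 2 Preliminaries

### 2.1 Model

Let $K$ be a finite set of *constrained projects*. A **constraint** is a finite nonempty set $F\subseteq\mathbb Z_+^K$ such that $0\le x\le x'\in F$ implies $x\in F$. Its members are called *feasible*. We write $|x|$ for the sum of the coordinates of $x$, $x\wedge x'$ for the coordinatewise minimum, and $\mathbf 1_p$ for a unit vector. For sets, $Y+e$ and $Y-e$ denote adding and removing an element.

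A **market under $F$** has a finite set $A$ of applicants and a finite set $P\supseteq K$ of projects. The projects outside $K$ are **ordinary**. Each project $p$ has a capacity $c_p$ and a strict ranking of its acceptable applicants. Each applicant reports a list of her acceptable projects in order of preference.

A *matching* $M$ gives each applicant at most one project and respects acceptability and capacities. It is *feasible* if the vector $x(M)=(|M(p)|)_{p\in K}$ belongs to $F$.

### 2.2 Stability and strategyproofness

Applicant $a$ **wants** project $p$ at $M$ if they are mutually acceptable and $a$ prefers $p$ to her assignment. A matching is *fair* if nobody who wants a project ranks above one of its members.

**Definition 1 (Weak stability).** A feasible matching $M$ is weakly stable if it is fair and, whenever someone wants a project $p$ that is below capacity, we have $p\in K$ and $x(M)+\mathbf 1_p\notin F$.

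**Definition 2 (Cutoff stability).** A feasible matching is cutoff stable if it is fair and the following holds whenever $a$ wants a project $p$ that is below capacity. Some applicant who wants $p$, either $a$ or someone ranked above her, cannot be moved to $p$ without violating $F$.

By heredity, cutoff stability implies weak stability.

A *mechanism* for a market maps each profile of reports to a feasible matching. It is deterministic, and may depend arbitrarily on the capacities and rankings. It is *strategyproof* if no applicant ever gains by misreporting. The constraint $F$ is **implementable** if every market under $F$ has a strategyproof mechanism whose outcomes are all weakly stable.

### 2.3 Rationing rules

**Definition 3 (Rationing rule).** A rationing rule for $F$ is a map $g:\mathbb Z_+^K\to F$ with two properties.

- **(R1)** The vector $g(x)$ has maximum size among the feasible vectors below $x$.
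- **(R2)** If $x\le x'$, then $g(x')\wedge x\le g(x)$.

Condition (R2) is substitutability. It says that if $g_p(x)<x_p$, then $g_p(x')\le g_p(x)$ for all $x'\ge x$. Condition (R1) implies that $g(x)=x$ for $x\in F$ and that $|g(x)|$ is nondecreasing in $x$.

**Theorem 1.** *A constraint is implementable if and only if it has a rationing rule.*

The two directions are proved in Sections 3 and 4. We first illustrate how the condition is used.

**Example 1 (Two regions and a cap on urban projects).** Kimura et al. (2023) use the following constraint as their running example:
$$x_1+x_2+x_3\le3,\qquad x_4+x_5+x_6\le3,\qquad x_1+x_2+x_4+x_5\le4 .$$
Let $x=(3,0,0,2,0,0)$, which is infeasible. The only largest feasible vector below $x+\mathbf 1_3$ is $(2,0,1,2,0,0)$. The only one below $x+2\cdot\mathbf 1_6$ is $(3,0,0,1,0,2)$. Hence (R2) would force $g(x)=x$, and the constraint is not implementable.

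## 3 From Rationing Rules to Mechanisms

Fix a rationing rule $g$ and a market. Given a set $D$ of mutually acceptable applicant–project pairs, let $n_p$ be the number of its pairs at $p$, and let $x_p=\min\{n_p,c_p\}$. Each ordinary project keeps its best $x_p$ pairs, and each $p\in K$ keeps its best $g_p\big((x_{p'})_{p'\in K}\big)$ pairs. We write $\mathrm{Ch}(D)$ for the set of pairs kept, and call the others *rejected*.

Let $T(D)$ be the set of mutually acceptable pairs $(a,p)$ such that every mutually acceptable pair that $a$ prefers belongs to $D\setminus\mathrm{Ch}(D)$.

> **Algorithm 1: Deferred acceptance with rationing**
> 1. Set $D=\emptyset$.
> 2. While $T(D)\ne D$, replace $D$ by $T(D)$.
> 3. Return $\mathrm{Ch}(D)$.

**Theorem 2.** *Algorithm 1 is strategyproof and weakly stable. It evaluates $g$ at most $|A||P|+1$ times.*

*Proof.* We follow the argument of Hatfield and Milgrom (2005). For $D\subseteq D'$ we have:

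- (C1) every pair rejected from $D$ is rejected from $D'$;
- (C2) $|\mathrm{Ch}(D)|\le|\mathrm{Ch}(D')|$;
- (C3) if $\mathrm{Ch}(D')\subseteq D$, then $\mathrm{Ch}(D)=\mathrm{Ch}(D')$.

For (C1), a project that rejects a pair from $D$ either keeps $c_p$ pairs or is rationed by $g$. In both cases it keeps no more pairs from $D'$ than from $D$, using (R2) in the second case. Property (C2) follows from (R1), and (C3) follows from (C1) and (C2).

By (C1), $T$ is monotone. The algorithm therefore reaches the least fixed point of $T$ within the stated number of steps.

For a matching $M$, let $D(M)$ consist of $M$ and all pairs $(a,p)$ such that $a$ wants $p$. Call $M$ an *equilibrium* if $\mathrm{Ch}(D(M))=M$. In a fixed point of $T$, the pairs of each applicant run down her list until the first one that is kept, or to the end if none is. So the fixed points are exactly the sets $D(M)$ for equilibria $M$.

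The output $M^*$ is thus an equilibrium with $D(M^*)\subseteq D(M)$ for every equilibrium $M$. All applicants weakly prefer $M^*$ to $M$, while $|M^*|\le|M|$ by (C2). Hence all equilibria match the same applicants.

The output is feasible and fair by the definition of $\mathrm{Ch}$. If a wanted pair could be added to $M^*$ within the capacities and $F$, then $\mathrm{Ch}$ would keep all of the enlarged set. This contradicts (C2), so $M^*$ is weakly stable.

Finally, suppose that some report gives $a$ an acceptable project $p$. By (C3), that outcome is also an equilibrium when $a$ reports $(p)$. Let $M'$ be the outcome when she reports her true list cut off after $p$. If she were unmatched in $M'$, then by (C3) it would be another equilibrium for the report $(p)$, with a different set of matched applicants. So $M'$ gives her $p$ or better. It is then an equilibrium for her true list, and the truthful outcome is at least as good for her. ∎

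## 4 From Mechanisms to Rationing Rules

**Theorem 3.** *Every implementable constraint has a rationing rule.*

The proof has four parts. We first split the constrained projects into single seats. We then build a market in which, whenever demand is one seat too large, any mechanism must consistently give up a particular seat, which we call the root. Next we show that the roots of different sets are compatible. Finally we assemble the roots into a rule.

### 4.1 Splitting projects into seats

Let $E$ be a finite set of *seats*, where each seat $e$ has a type $k(e)\in K$. A set of seats is *feasible* if its vector of type counts lies in $F$.

In a **seat market**, the projects are the seats and some ordinary projects. All capacities are one and all applicants are acceptable. A matching is feasible if its set of filled seats is feasible. Weak stability here amounts to two conditions.

- **(F1)** If an applicant wants an occupied project, its holder ranks above her.
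- **(F2)** If an applicant wants a vacant project, then it is a seat, and adding it to the filled seats gives an infeasible set.

**Lemma 1.** *If $F$ is implementable, then every seat market has a strategyproof and weakly stable mechanism.*

*Proof.* We simulate the seat market by a market under $F$. Keep its applicants, whom we call *real*, and its ordinary projects with their rankings of the real applicants. Give the projects in $K$ arbitrary complete rankings and capacities exceeding every coordinate that occurs in $F$.

For each seat $e$, add two ordinary projects $\gamma_e,\eta_e$ of capacity one, and two applicants with the fixed reports
$$d_e:\ (\gamma_e,\,k(e),\,\eta_e),\qquad d'_e:\ (\eta_e,\,\gamma_e).$$
Project $\gamma_e$ ranks $d'_e$ first, then the real applicants in the order of $e$, and then $d_e$. Project $\eta_e$ ranks $d_e$ first and $d'_e$ second. Real applicants list $\gamma_e$ in place of $e$, and we regard a real holder of $\gamma_e$ as filling $e$.

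In a weakly stable matching $M$, applicant $d_e$ is matched, because she ranks first at $\eta_e$. There are three cases.

1. She holds $\gamma_e$. Then no real applicant holds or wants $\gamma_e$.
2. She holds $k(e)$. Then $d'_e$ holds $\eta_e$. Since $d_e$ wants $\gamma_e$, a real applicant holds it.
3. She holds $\eta_e$. Then $d'_e$ holds $\gamma_e$. Since $d_e$ wants $k(e)$, we have $x(M)+\mathbf 1_{k(e)}\notin F$.

So $e$ is filled exactly in case 2, and the filled seats have count vector $x(M)$. A vacant seat can be wanted only in case 3, which gives (F2) for seats. Condition (F2) for ordinary projects, condition (F1) and strategyproofness carry over directly. ∎

### 4.2 The test market

Given $E$, we use the following seat market.

- There is an applicant $a_e$ for each seat $e$, called its *owner*. There are three more applicants $u_0,u_1,u_2$.
- The ordinary projects are $w_0,w_1,w_2$ and the *waiting projects* $h_e$ and $o_{ef}$, for distinct $e,f\in E$.
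- Every project ranks $u_0,u_1,u_2$ at the top in this order, except that $w_i$ moves $u_i$ to the bottom.
- Seat $e$ and project $h_e$ rank $a_e$ last. Project $o_{ef}$ ranks $a_e$ last and $a_f$ next to last. The remaining comparisons are arbitrary.

Fix a strategyproof and weakly stable mechanism for this market. Given the reports of the others, a project is *available* to an applicant if some report would give it to her. Strategyproofness yields a third fact.

- **(F3)** Each applicant gets the first available project on her list, and is unmatched if there is none.

Let $N$ be the set of all applicants other than $u_0$.

**Lemma 2.** *Suppose that $u_0$ reports $(w_0)$, and that the first choices of the members of $N$ are distinct and jointly feasible. Then every member of $N$ gets her first choice.*

*Proof.* We use induction on the number of lists of length greater than one. An applicant with such a list would get her first choice by listing it alone, so she gets it by (F3). Thus each member of $N$ gets her first choice or nothing. If one of them got nothing, her first choice would be vacant, contrary to (F2), or held by $u_0$, contrary to (F1). ∎

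A **placement** $t$ assigns distinct projects, called *places*, to the members of $N$. We require that $t(u_1)=w_1$, that $t(u_2)=w_2$, and that $t(a_e)$ is either $e$ or a waiting project. Let $Y(t)$ be the set of seats used by $t$.

A set $Y$ of seats is **critical** if it is infeasible but $Y-e$ is feasible for some $e$. A placement $t$ is critical if $Y(t)$ is.

A profile **follows** $t$ if $u_0$ reports $(w_0)$ and each $i\in N$ satisfies two conditions:

- she lists $t(i)$;
- any project that she lists above $t(i)$ is an ordinary project $t(j)$, where $j$ lists it first and ranks above $i$ there.

The lists may continue arbitrarily below the places.

**Lemma 3.** *For every critical placement $t$ there is a seat $r$, with $Y(t)-r$ feasible, such that in every profile that follows $t$:*

1. *$a_r$ does not get $r$;*
2. *if $a_r$ reports $(r)$, then every other member of $N$ gets her place.*

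We call $r$ the **root** of $t$.

*Proof.* Let $Y=Y(t)$ and $U=\{e\in Y: Y-e\text{ is feasible}\}$. The *basic report* of $i\in N$ is $(t(i),w_0)$. Let $\beta$ be the profile in which all members of $N$ make basic reports and $u_0$ reports $(w_0)$.

*Step 1: some seat of $U$ is vacant at $\beta$.* Suppose not, and fix $q\in U$. We will change the reports of some owners $a_e$ with $e\in Y\setminus U$ to $(e,q,w_1)$.

In each resulting profile, every seat of $Y$ is the first choice of its owner, and no other seat is listed. By (F2), the filled seats form a maximal feasible subset of $Y$. So if a seat of $U$ is vacant, it is the only vacant seat of $Y$. Consequently:

> $(*)$ If a seat of $Y\setminus U$ is vacant, then at least two seats of $Y$ are vacant, and none of them is in $U$.

The hypothesis of $(*)$ holds at $\beta$, because $Y$ is infeasible. As long as some vacant seat $e\in Y$ has an owner with a basic report, change her report to $(e,q,w_1)$. By (F3) she still does not get $e$, and nobody else lists it. So the hypothesis of $(*)$ continues to hold.

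At the end, two applicants have been refused their own seats and list $q$ and $w_1$ next. By (F1), $a_q$ does not get $q$. At least one of the two does not get $q$ either, so $u_1$ does not get $w_1$. Since $u_1$ lists $w_0$ next and ranks above $a_q$ there, $a_q$ does not get $w_0$.

Thus $a_q$ is unmatched with the report $(q,w_0)$. But $Y-q$ is feasible, so by Lemma 2 she gets $w_0$ by reporting $(w_0)$. This contradicts (F3).

*Step 2: statement 2.* Let $r\in U$ be vacant at $\beta$. Fix a profile that follows $t$ and in which $a_r$ reports $(r)$. For $S\subseteq N-a_r$ and a list $\sigma$ of the form $(w_0)$ or $(w_0,p)$, define the profile $\pi(S,\sigma)$ as follows. Applicant $u_0$ reports $\sigma$, applicant $a_r$ and the members of $S$ keep their fixed reports, and everyone else makes her basic report.

We prove by induction on $|S|$ that, for every $\sigma$, all members of $N-a_r$ get their places in $\pi(S,\sigma)$. We use two observations. By (F3), whether $u_0$ gets $w_0$ does not depend on $\sigma$. By (F1), if $u_0$ gets $w_0$, then everyone with a basic report gets her place.

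Let $S=\emptyset$ and first take $\sigma=(w_0)$. The seat $r$ is unavailable to $a_r$, as at $\beta$. Each place is listed by one applicant only, and the filled seats lie in the feasible set $Y-r$. By (F2), all members of $N-a_r$ get their places, and then $u_0$ gets $w_0$. The two observations give the claim for every $\sigma$.

Now let $S\ne\emptyset$, let $j\in S$, and let $\sigma$ be arbitrary. By induction, $j$ gets $t(j)$ in $\pi(S-j,\sigma)$, so $t(j)$ is available to her in $\pi(S,\sigma)$. She cannot get a project listed above it, because an applicant of higher rank lists that project first. Hence every $j\in S$ gets her place, for every $\sigma$.

Choose one $j\in S$ and take $\sigma=(w_0,t(j))$. Applicant $u_0$ ranks first at $t(j)$, and $j$ holds it. By (F1), $u_0$ does not want $t(j)$, so she gets $w_0$. The two observations complete the induction. Taking $S=N-a_r$ and $\sigma=(w_0)$ proves statement 2.

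*Step 3: statement 1.* In a profile that follows $t$, replace the report of $a_r$ by $(r)$. The new profile still follows $t$, so all of $Y-r$ is filled and $a_r$ is unmatched. By (F3), $r$ is unavailable to her. ∎

### 4.3 Comparing roots

The next lemma considers an applicant who can either apply to $p$ directly or be pushed there after first applying to $o$. Strategyproofness forces the two routes to be consistent.

**Lemma 4.** *Let $t,t'$ be critical placements with different roots $r,r'$. Let $z\in E$, let $o=t'(a_z)$ be a waiting project, and let $p=t(a_z)\ne o$. Suppose that $a_{r'}$ ranks above $a_z$ at $o$, and that one of the following holds.*

- *(I) The placements differ only at $a_z$.*
- *(II) They differ only at $a_z$ and at one other owner $a_y$, where $t(a_y)=o$, $t'(a_y)=y$, and $a_y$ ranks below $a_z$ at $o$.*

*Obtain $t''$ from $t'$ by moving $a_z$ to $p$ and $a_{r'}$ to $o$, and let $X=Y(t'')+r'$. Then $t''$ is critical with root $r$, and $X-r$ is infeasible.*

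*Proof.* References to $y$ are to be ignored in case (I). Note that $r'\notin\{y,z\}$, that $r\neq y$, and that $Y(t)\subseteq X$.

The set $Y(t'')$ consists of the feasible set $Y(t')-r'$ and at most one more seat, so it is feasible or critical. If it is feasible, let $R=\{r'\}$. Otherwise let $s$ be the root of $t''$, and let $R=\{r',s\}$. In both cases $X\setminus R$ is feasible.

To define a profile $\pi$, start from the reports
$$u_0:(w_0),\quad u_1:(w_1,o),\quad u_2:(w_2,p),\quad a_{r'}:(r',o),\quad a_z:(o,p),\quad a_y:(o,y),$$
with every other owner listing only her place under $t$. Then make two additions.

- If $s$ exists, append $w_1$ to the list of $a_s$.
- If $r\notin R$, $z\notin R$ and $r\ne z$, append $w_2$ to the list of $a_r$.

Obtain $\pi_0$ from $\pi$ by deleting $o$ from the list of $a_z$. Obtain $\pi''$ from $\pi$ by deleting $r'$ from the list of $a_{r'}$. Then $\pi_0$ follows $t$, $\pi$ follows $t'$, and $\pi''$ follows $t''$.

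*Claim: in $\pi$, no owner of a seat in $R$ gets her seat.* For $r'$ this is Lemma 3. Suppose that $s$ exists, and first consider $\pi''$. There $a_s$ does not get $s$, by Lemma 3. If she is $a_z$ or $a_y$, she does not get $o$ either, by (F1). So she holds or wants $w_1$, and $u_1$ does not get $w_1$. Then $u_1$ holds or wants $o$, and $a_{r'}$ does not get $o$.

By (F3), $o$ is also unavailable to $a_{r'}$ in $\pi$, so she is unmatched there. By (F1) and (F2), $o$ is held by someone ranked above her, who can only be $u_1$. Then $u_1$ wants $w_1$, which must be held by its only other applicant $a_s$. This proves the claim.

In $\pi$, applicant $a_{r'}$ holds or wants $o$, so $a_z$ does not get $o$. By (F3),
$$a_z\text{ gets }p\text{ in }\pi\iff a_z\text{ gets }p\text{ in }\pi_0. \tag{1}$$
Suppose that $r\notin R$. We contradict (1) in each of two cases.

*Case $z\in R$.* Here $p=z=s$, and by the claim $a_z$ does not get $p$ in $\pi$. In $\pi_0$, applicant $a_r$ reports $(r)$, so $a_z$ gets $p$ by Lemma 3.

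*Case $z\notin R$.* In $\pi$, the seats of $R$ are listed only by their owners, so they are vacant. The filled seats therefore lie in the feasible set $X\setminus R$. By (F2), nobody wants a vacant project outside $R$. In particular, if $r\ne z$, then $a_r$ gets $r$, being its only applicant. Whether or not $r=z$, it follows that $u_2$ gets $w_2$, and then $a_z$ gets $p$.

In $\pi_0$, however, $a_z$ does not get $p$. If $r=z$, this is Lemma 3. If $r\neq z$, then $a_r$ does not get $r$, so $u_2$ does not get $w_2$. Then $u_2$ holds or wants $p$, where she ranks above $a_z$.

Hence $r\in R$, which means that $t''$ is critical and $s=r$. In $\pi$, only $u_2$ then lists $w_2$, so she gets it and seats are held only by their owners. By the claim, $r$ and $r'$ are both vacant. Since $a_{r'}$ wants $r'$, condition (F2) shows that a subset of $X-r$ is infeasible. ∎

For a critical set $Y$, let $t_Y$ place $a_e$ at $e$ if $e\in Y$, and at $h_e$ otherwise. Let $\rho(Y)$ be the root of $t_Y$.

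**Lemma 5.**

1. *If $Y$ and $Y+z$ are both critical, then $\rho(Y+z)=\rho(Y)$.*
2. *Let $I$ be feasible, and let $y,z\notin I$ be distinct. Suppose that $I+z$ and $I+y$ are critical, with $r=\rho(I+z)\ne r'=\rho(I+y)$. Then $I+y+z-r'$ is critical, and its $\rho$-value is $r$.*

*Proof.* Let $Y$ be critical and $z\notin Y$. Let $t$ be any critical placement obtained from $t'=t_Y$ by moving $a_z$ away from $h_z$. If the two roots were different, case (I) of Lemma 4 would apply with $X=Y(t)$. It would show that $Y(t)$ minus the root of $t$ is infeasible, contrary to Lemma 3. This proves statement 1. It also shows that moving one owner from $h_z$ to a project $o_{ef}$ does not change the root.

Statement 2 is immediate if $r'=y$. Otherwise let $o=o_{yz}$. Obtain $t$ from $t_{I+z}$ by moving $a_y$ to $o$, and obtain $t'$ from $t_{I+y}$ by moving $a_z$ to $o$. Their roots are $r$ and $r'$, and case (II) of Lemma 4 applies. The resulting placement $t''$ is $t_{I+y+z-r'}$ with $a_{r'}$ moved to $o$. Its root is therefore both $r$ and $\rho(I+y+z-r')$. ∎

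### 4.4 Constructing the rule

**Lemma 6.** *There is a map $G$ that assigns a feasible subset $G(Y)\subseteq Y$ to every $Y\subseteq E$, with $G(Y)=Y$ for feasible $Y$, and such that for $e\notin Y$,*
$$G(Y+e)\subseteq G(Y)+e,\qquad |G(Y+e)|\ge|G(Y)|. \tag{2}$$

*Proof.* For feasible $I$ and $e\notin I$, let $I*e=I+e$ if this set is feasible, and $I*e=I+e-\rho(I+e)$ otherwise. The set $I*e$ is feasible and at least as large as $I$.

We show that $(I*y)*z=(I*z)*y$ for distinct $y,z\notin I$. Let $X=I+y+z$.

- If $I+y$ and $I+z$ are both feasible, both sides equal $X$ or both equal $X-\rho(X)$.
- If only $I+y$ is feasible, let $r=\rho(I+z)$. Then $X$ is critical, and $\rho(X)=r$ by Lemma 5(1). So $X-r$ is feasible, and both sides equal it. The case where only $I+z$ is feasible is symmetric.
- If both sets are critical with the same $\rho$-value $r$, both sides equal $X-r$ or both equal $X-r-\rho(X-r)$.
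- If both are critical with different $\rho$-values $r,r'$, apply Lemma 5(2) in both orders. Both sides equal $X-r-r'$.

For $Y=\{e_1,\dots,e_n\}$, the set $G(Y)=(\cdots((\emptyset*e_1)*e_2)\cdots)*e_n$ is therefore independent of the enumeration. In particular $G(Y+e)=G(Y)*e$, which gives all the required properties. ∎

The map $G$ may treat seats of the same type differently. We remove this dependence with the product Ramsey theorem (Graham, Rothschild and Spencer, 1990, Section 5.1). It states that for all $n_1,\dots,n_d$, all $m$ and any finite number of colours, there is an $L$ with the following property. Every colouring of $\prod_i\binom{[L]}{n_i}$ is constant on $\prod_i\binom{H_i}{n_i}$ for some $m$-element sets $H_i\subseteq[L]$.

*Proof of Theorem 3.* Let $m$ bound all coordinates in $F$, and let $\mathbf m=(m,\dots,m)$. Take $L$ linearly ordered seats of each type. Lemmas 1–6 give a map $G$ on this set of seats.

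The *pattern* of a set $Y$ is the set of pairs $(p,j)$ such that the $j$th seat of type $p$ in $Y$ belongs to $G(Y)$. Apply the Ramsey theorem successively, once for each count vector $x\le\mathbf m$. For large enough $L$ we obtain a set $H$, with $m$ seats of each type, such that the pattern of $Y\subseteq H$ depends only on its count vector.

For $x\le\mathbf m$, let $g(x)$ be the count vector of $G(Y)$, where $Y\subseteq H$ has count vector $x$. For other $x$, put $g(x)=g(x\wedge\mathbf m)$.

Clearly $g(x)\in F$ and $g(x)\le x$. By (2), $|g|$ is nondecreasing. So every feasible $v\le x$ satisfies $|v|=|g(v)|\le|g(x)|$, which is (R1).

For (R2), first let $x'=x+\mathbf 1_p\le\mathbf m$, and let $Y\subseteq H$ have count vector $x'$. Applying (2) to a seat of type $p$ gives $g_{p'}(x')\le g_{p'}(x)$ for all $p'\ne p$. If $g_p(x)=x_p$, nothing more is needed.

Otherwise some pair $(p,j)$ with $j\le x_p$ is missing from the pattern of $x$. Let $f$ and $e$ be the $j$th and $(j+1)$st seats of type $p$ in $Y$. Then $e$ is the $j$th such seat in $Y-f$, so $e\notin G(Y-f)$. By (2), $e\notin G(Y)$, and hence $G(Y)\subseteq G(Y-e)$. Thus $g(x')\le g(x)$.

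Chaining these unit steps gives (R2) for all $x\le x'\le\mathbf m$. The general case follows because $g(x')\le\mathbf m$. ∎

**Remark.** The proof uses only lists of length at most three, and it never uses fairness at the projects of $K$. So neither limiting lists to three projects nor ignoring the rankings of the constrained projects makes any further constraint implementable. The proof also shows that it suffices to look for a rule on the finite box below $\mathbf m$. Hence implementability is decidable.

## 5 Applications

### 5.1 Budgets and overlapping regions

The M♮-convex constraints, which in our setting are the integer polymatroids, are implementable by the results cited in Section 1.2. The following two families contain constraints that are not M♮-convex.

**Proposition 1.** *The following constraints are implementable:*

1. *a single budget $\sum_p b_px_p\le B$, with arbitrary positive costs $b_p$;*
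2. *any two regional caps $x(R)\le q_R$ and $x(S)\le q_S$, where $K=R\cup S$ and $x(R)=\sum_{p\in R}x_p$.*

*Proof.* In both cases we order the projects and set $g_p(x)=\min\{x_p,\ell_p(x)\}$, where $\ell_p$ is nonincreasing in $x$. This gives (R2). Write $v^+=\max\{v,0\}$.

For statement 1, order the projects by nondecreasing cost, and let
$$\ell_p(x)=\Big\lfloor \Big(B-\sum_{p'<p}b_{p'}x_{p'}\Big)^+\Big/b_p\Big\rfloor .$$
The rule accepts the cheapest demanded seats until the money runs out, so (R1) holds. This cheapest-first rule is familiar from knapsack constraints at a single school; see Ehlers and Yenmez (2026).

For statement 2, put $R\cap S$ last. Let $\ell_p(x)$ be the minimum of $\big(q_T-\sum_{p'\in T,\,p'<p}x_{p'}\big)^+$ over the regions $T\in\{R,S\}$ that contain $p$. The rule gives $n_R=\min\{q_R,x(R\setminus S)\}$ seats to $R\setminus S$ and $n_S=\min\{q_S,x(S\setminus R)\}$ seats to $S\setminus R$. It gives $\min\{x(R\cap S),q_R-n_R,q_S-n_S\}$ seats to $R\cap S$. So $g(x)$ is feasible, and
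$$|g(x)|=\min\{n_R+n_S+x(R\cap S),\ q_R+n_S,\ q_S+n_R\}.$$
Each of the three terms bounds the size of every feasible vector below $x$, so (R1) holds. ∎

Example 1 shows that statement 2 does not extend to three regions.

### 5.2 Pairwise conflicts and summer internships

Suppose that each constrained project has one seat, and that a graph on $K$ specifies which pairs cannot both be filled. The feasible vectors are the independent sets of the graph. A graph is *trivially perfect* if it has no induced path or cycle on four vertices (Golumbic, 1978).

**Proposition 2.** *A conflict graph is implementable if and only if it is trivially perfect.*

*Proof.* Write $N[p]$ for the closed neighbourhood of $p$. An edge $pq$ is the middle edge of an induced four-vertex path, or lies on an induced four-cycle, exactly when neither of $N[p],N[q]$ contains the other.

Suppose that a rule exists, and that it keeps $p$ from the edge $\{p,q\}$. If some $v$ lay in $N[p]\setminus N[q]$, then (R1) would force the rule to keep $\{q,v\}$ from $\{p,q,v\}$, contrary to (R2). So $N[p]\subseteq N[q]$.

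Conversely, suppose that adjacent vertices have nested closed neighbourhoods. Order the vertices by nondecreasing degree. From the set $X$ of demanded projects, keep those that have no earlier neighbour in $X$. The result is independent, and (R2) holds.

For (R1), let $S\subseteq X$ be independent, and map each $v\in S$ to the earliest vertex $\phi(v)$ of $N[v]\cap X$. Then $N[\phi(v)]\subseteq N[v]$, so $\phi(v)$ is kept. If $\phi(v)=\phi(v')$, then $v'\in N[v]$, and hence $v=v'$. So at least $|S|$ vertices are kept. ∎

In the summer internship problem of Aziz, Baychkov and Biró (2024), each matched applicant needs one unit of funding, drawn from the divisible budgets of her project's supervisors. A vector is feasible when, for every set of projects, its total is at most the combined budget of their supervisors. With integer budgets this is an integer polymatroid, so it is implementable.

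With fractional budgets, implementability can fail. Arrange four supervisors with budget $1/2$ in a cycle, and let each adjacent pair share one project. The constraint is then the conflict graph of a four-cycle, which Proposition 2 rules out; compare the counterexamples of Cho et al. (2022, 2024). An ordinary project can be modelled by giving it its own well-funded supervisor, so the impossibility arises within the summer internship problem itself.

### 5.3 Two limits on simplifying the theorem

The rules above all scan the projects in a fixed order. This is not always possible.

**Example 2 (An implementable constraint with no greedy rule).** Let $K=\{1,\dots,6\}$, with one seat each. From a demanded set $X$:

- remove 5 if $3\in X$, or if $X$ contains 1 and one of $2,4,6$;
- remove 6 if $4\in X$, or if $X$ contains 2 and one of $1,3,5$.

Let $F$ consist of the sets from which nothing is removed. The removal conditions are monotone, so $F$ is hereditary, the result always lies in $F$, and (R2) holds.

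For (R1), it suffices to check that adding one project never causes two new removals. If one of $1,\dots,4$ is added, two new removals would require the old set to be a feasible set containing 5 and 6. The only such set is $\{5,6\}$, and each addition to it causes just one removal. If adding 5 causes the removal of 6, then $1,3,4$ are absent and 5 is kept. Adding 6 is symmetric. So $F$ is implementable.

The only largest feasible subset of $\{1,3,5,6\}$ is $\{1,3,6\}$. Every rationing rule therefore drops 5 from the minimal infeasible set $\{1,5,6\}$. By symmetry it drops 6 from $\{2,5,6\}$. A greedy scan in a fixed order drops the last member of each minimal infeasible set, so it cannot do both.

The presence of ordinary projects also matters.

**Example 3 (Theorem 1 fails without ordinary projects).** Let $F=\{x\in\{0,1,2\}^2: x_1x_2=0\}$. A rule would have $g(1,2)=(0,2)$ and $g(2,1)=(2,0)$, and so $g(1,1)=(1,1)\notin F$. Hence $F$ is not implementable.

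Now let $P=K$. Put $m_i=\min\{c_i,2\}$, with $m_1\ge m_2$ without loss of generality, and ignore pairs that are not mutually acceptable. Let project 2 take its best $m_2$ applicants among those who list it first. If this includes everyone who lists project 1, stop. Otherwise, empty project 2 and let project 1 take its best $m_1$ applicants among all who list it. Both outcomes are weakly stable.

An applicant can obtain project 1 only if fewer than $m_1$ of those listing it rank above her. She then obtains it with any list that contains it, unless she gets project 2 as her first choice. She can obtain project 2 only by listing it first, and then her second choice is irrelevant.

The only remaining manipulation is to promote project 2 when her first choice, project 1, is unobtainable. In that case at least $m_1\ge m_2$ others list project 1. They cannot all be taken by project 2 together with her, so project 2 is unobtainable too. The mechanism is therefore strategyproof.

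## 6 Cutoff Stability

A constraint is a *box* if it has the form $\{x: x\le v\}$, so that it only imposes individual capacities. The next theorem extends the two-project counterexample of Cho et al. (2024) to every constraint that is not a box. Kamada and Kojima (2017) found an analogous boundary for the existence of strongly stable matchings.

**Theorem 4.** *Every market under $F$ has a strategyproof and cutoff stable mechanism if and only if $F$ is a box. This remains true if only markets with $P=K$ are considered.*

*Proof.* For a box, use deferred acceptance with the capacities of $K$ lowered to $\min\{c_p,v_p\}$.

If $F$ is not a box, the coordinatewise maximum of its members is infeasible. A minimal infeasible vector $C$ below it has at least two positive coordinates. Take $P=K$ and $c_p=C_p$. Give each project $p$ exactly $C_p$ *native* applicants. Every project finds all applicants acceptable and ranks its own natives last.

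Suppose that a strategyproof and cutoff stable mechanism exists, and let everyone list only her native project. By weak stability, the outcome has count vector $C-\mathbf 1_p$ for some $p$. Let $a$ be the unmatched native of $p$, and let $p'\ne p$ satisfy $C_{p'}>0$.

Change the report of $a$ to $(p,p')$, and let $x$ be the new count vector. By strategyproofness she does not get $p$, so $x_p<C_p$. If she does not get $p'$, then $p'$ is empty by fairness. In that case $x+\mathbf 1_p\le C-\mathbf 1_{p'}\in F$, contrary to weak stability. So she gets $p'$.

If another native of $p$ were unmatched, then $x+\mathbf 1_p\le C-\mathbf 1_p\in F$, again contrary to weak stability. Thus $a$ is the only applicant who wants $p$, and $p$ is below capacity. Moving her to $p$ gives a vector below $C-\mathbf 1_{p'}$, which is feasible. So the outcome is not cutoff stable. ∎

## 7 Conclusion

We characterized the hereditary constraints under which weak stability can be achieved in dominant strategies. They are exactly those that can be rationed substitutably without losing cardinality, and deferred acceptance handles all of them. For cutoff stability, only individual capacities qualify.

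Three questions remain open. First, Example 3 shows that more constraints become manageable when the market contains no ordinary projects, and we have not characterized weak stability in that case. Second, we do not know the complexity of recognizing implementable constraints from a list of their feasible vectors; Example 2 shows that searching for a greedy order is not enough. Third, our mechanisms are deterministic, and it would be interesting to know whether lotteries over weakly stable matchings enlarge the class.

## References

- A. Alkan and D. Gale (2003). Stable schedule matching under revealed preference. *Journal of Economic Theory* 112.
- H. Aziz, A. Baychkov and P. Biró (2024). Cutoff stability under distributional constraints with an application to summer internship matching. *Mathematical Programming* 203, 247–269. First posted on arXiv in 2021.
- S.-H. Cho, M. Koshimura, P. Mandal, K. Yahiro and M. Yokoo (2022). Impossibility of weakly stable and strategy-proof mechanism. *Economics Letters* 217, 110675.
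- S.-H. Cho, K. Kimura, K. Liu, K.-g. Liu, Z. Liu, Z. Sun, K. Yahiro and M. Yokoo (2024). Fairness and efficiency trade-off in two-sided matching. *AAMAS 2024*; arXiv:2402.01084.
- L. E. Dubins and D. A. Freedman (1981). Machiavelli and the Gale–Shapley algorithm. *American Mathematical Monthly* 88.
- L. Ehlers and M. B. Yenmez (2026). Priority blockers: welfare and incentives in matching under general constraints. arXiv:2609.25481.
- T. Fleiner (2003). A fixed-point approach to stable matchings and some applications. *Mathematics of Operations Research* 28.
- D. Gale and L. S. Shapley (1962). College admissions and the stability of marriage. *American Mathematical Monthly* 69.
- M. C. Golumbic (1978). Trivially perfect graphs. *Discrete Mathematics* 24.
- R. L. Graham, B. L. Rothschild and J. H. Spencer (1990). *Ramsey Theory*, second edition. Wiley.
- J. W. Hatfield, S. D. Kominers and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. *Review of Economic Studies* 88, 1457–1502.
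- J. W. Hatfield and P. R. Milgrom (2005). Matching with contracts. *American Economic Review* 95, 913–935.
- K. Imamura and Y. Kawase (2025). Efficient and strategy-proof mechanism under general constraints. *Theoretical Economics* 20, 481–509.
- Y. Kamada and F. Kojima (2015). Efficient matching under distributional constraints: theory and applications. *American Economic Review* 105.
- Y. Kamada and F. Kojima (2017). Stability concepts in matching under distributional constraints. *Journal of Economic Theory* 168.
- Y. Kamada and F. Kojima (2018). Stability and strategy-proofness for matching with constraints: a necessary and sufficient condition. *Theoretical Economics* 13, 761–793.
- K. Kimura, K.-g. Liu, Z. Sun, K. Yahiro and M. Yokoo (2023). Multi-stage generalized deferred acceptance mechanism: strategyproof mechanism for handling general hereditary constraints. arXiv:2309.10968.
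- F. Kojima, A. Tamura and M. Yokoo (2018). Designing matching mechanisms under constraints: an approach from discrete convex analysis. *Journal of Economic Theory* 176.
- A. E. Roth (1982). The economics of matching: stability and incentives. *Mathematics of Operations Research* 7.
- T. Wakasugi, Z. Sun, K. Kimura and M. Yokoo (2026). Compatible $k$-relaxations of fairness and non-wastefulness under hereditary constraints. arXiv:2605.00134.
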